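# Surface localization of plasmons by differentiating the distance twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Kang, Miyanishi and Nakazawa proved that the plasmons of a smooth strictly convex body in $\mathbb R^3$ decay off the boundary faster than any power of their index. Their proof rests on pseudodifferential calculus, the principal symbol of the Neumann–Poincaré operator, and its Weyl law. We give a proof that uses none of these. The kernel of the operator is, up to a bounded error, a second-order elliptic differential operator applied to $|x-y|$. A dimension count and Bessel's inequality then finish the argument. We also give short proofs of their theorem on general domains and of their corollary on cloaking.

## 1. Introduction

### The theorems

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^{1,\alpha}$ boundary $\Sigma$ and outward normal $\nu$. Write $H^s=H^s(\Sigma)$, with norm $\|\cdot\|_s$, and $r=|x-y|$. The single layer and Neumann–Poincaré operators are

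$$
S\varphi(x)=\frac1{4\pi}\int_\Sigma\frac{\varphi(y)}{r}\,dy,\qquad
Kf(x)=\frac1{4\pi}\int_\Sigma\frac{(y-x)\cdot\nu_y}{r^3}\,f(y)\,dy,
$$

where $dy$ is surface measure. The sign convention for $K$ does not affect the theorems.

We recall the standard setting in which plasmons are defined [1, 10]. The operator $S:H^{-1/2}\to H^{1/2}$ is a positive symmetric isomorphism, and $KS=SK^*$. So $(f,g)=\langle S^{-1}f,g\rangle$ is an inner product on $\mathcal H=H^{1/2}$, whose norm $\|\cdot\|$ is equivalent to the usual one. On $\mathcal H$ the operator $K$ is compact and self-adjoint. List its eigenvalues and orthonormal eigenfunctions as

$$
Kf_j=\lambda_jf_j,\qquad |\lambda_0|\ge|\lambda_1|\ge\cdots .
$$

Then $\varphi_j=S^{-1}f_j$ are the normalized eigenfunctions of $K^*$. The *plasmons* are the potentials $u_j=S\varphi_j$, regarded as functions on $\mathbb R^3$. With $\Gamma_z(y)=1/(4\pi|z-y|)$, this definition says

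$$
\partial^\beta u_j(z)=(f_j,\partial_z^\beta\Gamma_z),\qquad z\notin\Sigma. \tag{1}
$$

As in [1, 13], a smooth convex domain is called *strictly convex* if both principal curvatures are positive everywhere (the unit sphere has curvatures $1$).

**Theorem A** ([1, Theorem 1.2]). *Let $\Omega$ be strictly convex with $C^\infty$ boundary. For every compact $Q\subset\mathbb R^3\setminus\Sigma$, every integer $l\ge0$ and every $s>0$,*

$$
\|u_j\|_{C^l(Q)}=o(j^{-s}).
$$

**Theorem B** ([1, Theorem 1.1]). *Let $\Sigma$ be $C^{1,\alpha}$, of any shape.*

1. *For $Q$ and $l$ as above, $a_j=\|u_j\|_{C^l(Q)}$ tends to $0$. Moreover $a_j=o(j^{-1/2})$ almost surely: for each $\delta>0$ the set $\{j\ge1:a_j>\delta j^{-1/2}\}$ has density zero.*
2. *Let $\operatorname{supp}\{u_j\}$ be the set of points having no neighbourhood $B$ with $\|u_j\|_{H^1(B)}\to0$. Then $\emptyset\ne\operatorname{supp}\{u_j\}\subset\Sigma$.*

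### Previous work

The only earlier proof of Theorem A that I know is the one in [1]. It imports three results:

- $K$ is a pseudodifferential operator of order $-1$, with the principal symbol computed by Miyanishi [12] (see also [13]).
- By the theory of elliptic pseudodifferential operators, $K^*$ is then positive after a finite-rank correction, and invertible between Sobolev spaces.
- The Weyl law $\lambda_j\sim Cj^{-1/2}$ holds [12]. This rests on the Birman–Solomyak asymptotics.

The use of symbols at strictly convex interfaces goes back to Ola [15]. It remains the method in recent work, including the factorization of $K$ through $S$ in [2] and the refined Weyl law in [9]. Two related results use other methods. Nguyen [14] proved well-posedness of the critical sign-changing Helmholtz problem at such interfaces by reflections. Fukushima, Kang and Miyanishi [6] proved upper bounds for $|\lambda_j|$ on rougher surfaces, which could replace the third import but not the first two.

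### What is new

The theorems are those of [1]; the contribution is the proof. Its main step is the formula

$$
2K=(L-1)(\Delta-1)^{-1}S+\text{compact}\ :\ H^n\to H^{n+1}. \tag{2}
$$

Here $\Delta$ is the Laplace–Beltrami operator of $\Sigma$, and $L$ is an explicit second-order elliptic *differential* operator. Formula (2) comes from two derivatives of $|x-y|$, and it replaces the first two imports. Bessel's inequality replaces the third. No symbol, Fourier transform or principal value integral appears, and the signs of the eigenvalues play no role.

Besides the setting above and basic properties of Sobolev spaces, the proof of Theorem A uses three textbook facts. None involves $K$ or convexity. In them $\Sigma$ is smooth and $n\ge0$ is an integer.

- **(T1)** $S:H^n\to H^{n+1}$ is an isomorphism [11, Chapters 6–8]. This is ordinary elliptic regularity, since $S^{-1}f$ is the jump in normal derivative between the two harmonic extensions of $f$.
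- **(T2)** If $A$ is a smooth, symmetric, positive definite field of endomorphisms of $T\Sigma$, then $\operatorname{div}(A\nabla\,\cdot)-1:H^{n+2}\to H^n$ is an isomorphism. This is the Lax–Milgram lemma and interior regularity [5, §§6.2–6.3].
- **(T3)** If $T$ is an isomorphism plus a compact operator between Banach spaces, then $\operatorname{codim}\operatorname{ran}T=\dim\ker T<\infty$. This is the Fredholm alternative.

Several ideas are borrowed. From [1] we keep the plan of trading smoothness of $\Gamma_z$ for powers of $\lambda_j$; Hislop and Lutzer [8] used the same device for Steklov eigenfunctions. The operator $L$ is that of Cheng and Yau [3]. Applying a differential operator to a function of the distance is Levi's classical parametrix idea; see [7] for a version on surfaces. Lemma 1 is of a classical type (compare [4]), and we prove it in full.

## 2. Weakly singular kernels

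In Sections 2–4, $\Sigma$ is $C^\infty$. Put $T_kf(x)=\int_\Sigma k(x,y)f(y)\,dy$.

Call $k$ *admissible* if $k=a/r^p$ with $a\in C^\infty(\Sigma\times\Sigma)$ and $p$ a positive odd integer. Examples are $r=r^2/r$ and the kernels of $S$ and $K$. Since $r^2$ is smooth, admissible kernels are closed under sums, differentiation, and multiplication by smooth functions.

Let $X$ be a smooth vector field on $\Sigma$, and let $X_x,X_y$ denote its action in each variable. By Taylor's formula, $X_x$ lowers the order of vanishing of a smooth function on the diagonal by at most one. The field $X_x+X_y$ is tangent to the diagonal, so it does not lower that order. Applying this to $a$ and to $r^2$, we get for admissible $k$ and integers $m\ge-1$

$$
k=O(r^m)\quad\Longrightarrow\quad X_xk=O(r^{m-1}),\qquad (X_x+X_y)k=O(r^m). \tag{3}
$$

**Lemma 1.** *Let $k$ be admissible and $n\ge0$ an integer.*

*(a) If $k=O(1/r)$, then $T_k$ is compact on $H^n$.*

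*(b) If $k$ is bounded, then $XT_k=T_{X_xk}$, and $T_k:H^n\to H^{n+1}$ is compact.*

*Proof.* Fix finitely many smooth vector fields $X_i$ spanning every tangent plane, so that

$$
\|v\|_{n+1}\simeq\|v\|_n+\sum_i\|X_iv\|_n. \tag{4}
$$

(a) Let $n=0$. The part of $k$ where $r\ge\varepsilon$ gives a Hilbert–Schmidt operator. The rest gives an operator of norm $O(\varepsilon)$, by Schur's test. So $T_k$ is compact on $L^2$.

Let $\Phi_t$ be the flow of $X$ and $J_t$ its Jacobian. For smooth $f$,

$$
(T_kf)(\Phi_tx)=\int_\Sigma k(\Phi_tx,\Phi_ty)\,f(\Phi_ty)\,J_t(y)\,dy .
$$

By (3), the $t$-derivative of the integrand is $O(1/r)$, uniformly for $|t|\le1$. We may therefore differentiate at $t=0$:

$$
XT_kf=T_kXf+T_{k'}f,\qquad k'=(X_x+X_y)k+k\operatorname{div}X(y). \tag{5}
$$

The kernel $k'$ is again admissible and $O(1/r)$. If (a) holds for $n$, the right side of (5) is thus compact from $H^{n+1}$ to $H^n$. By density and (4), (a) holds for $n+1$.

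(b) For smooth $f$, (5) gives

$$
XT_kf(x)-T_{X_xk}f(x)=\int_\Sigma\operatorname{div}\big(k(x,\cdot)fX\big)\,dy .
$$

Remove a disc of radius $\varepsilon$ about $x$ and apply the divergence theorem. Since $k$ is bounded, the boundary term is $O(\varepsilon)$, so the integral is zero. By (3), $X_xk=O(1/r)$. Compactness now follows from (a) and (4). ∎

## 3. Two derivatives of the distance

Let $W$ be the shape operator of $\Sigma$, with eigenvalues $\kappa_1,\kappa_2$. Define

$$
A=(\operatorname{tr}W)I-W,\qquad L=\operatorname{div}(A\nabla\,\cdot).
$$

The field $A$ is smooth. In principal directions it equals $\operatorname{diag}(\kappa_2,\kappa_1)$.

**Lemma 2.** *Uniformly for $x\ne y$ in $\Sigma$,*

$$
\Delta_x\,r=\frac1r+O(1),\qquad L_x\,r=\frac{2\,(y-x)\cdot\nu_y}{r^3}+O(1).
$$

*Proof.* Only $y$ near $x$ matters. Put the origin at $x$, with axes along the principal directions and $\nu_x$. Near $x$ the surface is parametrized by

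$$
P(t)=(t,\gamma(t)),\qquad \gamma(t)=-\tfrac12(\kappa_1t_1^2+\kappa_2t_2^2)+O(|t|^3).
$$

By compactness of $\Sigma$, all constants here and below are uniform in $x$. For $y=P(t)$ we have $r^2=t_1^2+t_2^2+O(r^4)$ and

$$
2(y-x)\cdot\nu_y=\frac{2(\gamma-t\cdot\nabla\gamma)}{\sqrt{1+|\nabla\gamma|^2}}=\kappa_1t_1^2+\kappa_2t_2^2+O(r^3). \tag{6}
$$

Now differentiate $r=|P(s)-y|$ in $s$ at $s=0$. The first derivatives are bounded, and

$$
\partial_i^2r=\frac{r^2-t_i^2}{r^3}-\frac{y\cdot\partial_i^2P(0)}{r}.
$$

The last term is bounded because $|y|=r$. Hence

$$
\partial_1^2r=\frac{t_2^2}{r^3}+O(1),\qquad \partial_2^2r=\frac{t_1^2}{r^3}+O(1).
$$

At $s=0$, up to first-order terms, $\Delta=\partial_1^2+\partial_2^2$ and $L=\kappa_2\partial_1^2+\kappa_1\partial_2^2$. Both claims follow, the second by (6). ∎

**Proposition 3.** *If $\Omega$ is strictly convex, then for each integer $n\ge0$ the operator $K:H^n\to H^{n+1}$ is an isomorphism plus a compact operator.*

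*Proof.* Let $R$ be the operator with kernel $r/4\pi$. This kernel and its first derivatives are bounded. By Lemma 1(b), applied twice, $\Delta$ and $L$ pass under the integral sign. Lemma 2 then gives, on smooth functions,

$$
(\Delta-1)R=S+E_1,\qquad (L-1)R=2K+E_2,
$$

where $E_1,E_2$ have bounded admissible kernels. By Lemma 1(b), both are compact from $H^n$ to $H^{n+1}$.

Strict convexity makes $A$ positive definite; this is its only use. So $G=(L-1)(\Delta-1)^{-1}$ is an automorphism of $H^{n+1}$, by (T2). Eliminating $R$ gives

$$
2K=GS+(GE_1-E_2),
$$

which extends to $H^n$ by density. This is (2), and $GS$ is an isomorphism by (T1). ∎

## 4. Proof of Theorem A

**Step 1: dividing by $K$.** Let $N$ be the null space of $K$ in $\mathcal H$. For $n\ge1$ put $V^n=H^n\cap N^\perp$, with the orthogonal complement taken in $\mathcal H$. This is a closed subspace of $H^n$.

Self-adjointness gives $KH^n\subset V^{n+1}$. Counting codimensions in $H^{n+1}$,

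$$
\dim N=\operatorname{codim}V^{n+1}\le\operatorname{codim}KH^n=\dim(N\cap H^n)<\infty .
$$

The first equality holds because $H^{n+1}$ is dense in $\mathcal H$, so independent elements of $N$ define independent functionals on it. The second equality and the finiteness come from Proposition 3 and (T3).

It follows that $N$ is finite-dimensional, that $N\subset H^n$, and that $KH^n=V^{n+1}$. Thus $H^n=N\oplus V^n$, and $K:V^n\to V^{n+1}$ is a bounded bijection, hence an isomorphism. Iterating, for any integer $m\ge1$ we can write each $f\in H^{m+1}$ as

$$
f=h+K^mg,\qquad h\in N,\qquad \|g\|\le C_m\|f\|_{m+1}. \tag{7}
$$

**Step 2: decay in terms of $\lambda_j$.** Since $N$ is finite-dimensional, $K$ has infinitely many nonzero eigenvalues. So every $\lambda_j$ in our list is nonzero, and $f_j\perp N$. By (7),

$$
|(f_j,f)|=|\lambda_j|^m\,|(f_j,g)|\le C_m|\lambda_j|^m\|f\|_{m+1}.
$$

For $z\in Q$ and $|\beta|\le l$, the functions $\partial_z^\beta\Gamma_z$ form a bounded set in $H^{m+1}$. Hence (1) gives

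$$
\|u_j\|_{C^l(Q)}\le C_{m,l,Q}\,|\lambda_j|^m. \tag{8}
$$

**Step 3: a crude bound on $\lambda_j$.** By Proposition 3, $K^2$ maps $\mathcal H$ boundedly into $H^2\subset C(\Sigma)$. So the functionals $f\mapsto K^2f(x)$, $x\in\Sigma$, are uniformly bounded on $\mathcal H$. Bessel's inequality gives

$$
\sum_j\lambda_j^4\,|f_j(x)|^2\le C .
$$

Also $|\lambda_j|=\|Kf_j\|\le C\|f_j\|_0$, because $K:H^0\to H^1$ is bounded. Integrating over $\Sigma$,

$$
\sum_j\lambda_j^6\le C\sum_j\lambda_j^4\,\|f_j\|_0^2<\infty .
$$

As $|\lambda_j|$ is nonincreasing, $|\lambda_j|\le Cj^{-1/6}$. Taking $m>6s$ in (8) proves Theorem A. ∎

## 5. Proof of Theorem B

This section uses only the orthonormality of the $f_j$. The argument follows [1], but (1) replaces the expansion of the fundamental solution, and Markov's inequality replaces their density lemma.

Let $U$ be a bounded open neighbourhood of $Q$ whose closure misses $\Sigma$. Interior estimates for harmonic functions, (1) and Bessel's inequality give

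$$
\sum_ja_j^2\le C\int_U\sum_j|u_j(z)|^2\,dz\le C\int_U\|\Gamma_z\|^2\,dz<\infty .
$$

So $a_j\to0$. The case $l=1$ also shows that $\operatorname{supp}\{u_j\}\subset\Sigma$.

For $\delta>0$, dominated convergence gives

$$
\frac1M\,\#\{1\le j<M:\ a_j>\delta j^{-1/2}\}\le\frac1{\delta^2}\sum_j\min\Big(\frac jM,1\Big)a_j^2\longrightarrow0\qquad(M\to\infty).
$$

This proves part 1. To get the subsequence form also stated in [1], choose $w_j\to\infty$ with $\sum w_j^2a_j^2<\infty$, and apply the last display to $w_ja_j$ with $\delta=1$. Then $a_j\le j^{-1/2}/w_j$ on a set of density one.

Finally, suppose the support were empty. Covering $\overline\Omega$ by finitely many neighbourhoods would give $\|u_j\|_{H^1(\Omega)}\to0$. This contradicts the trace inequality $1=\|f_j\|\le C\|u_j\|_{H^1(\Omega)}$. ∎

## 6. Absence of anomalous localized resonance

The cloaking result of [1] is proved there with the lower bound in the Weyl law. It also follows directly from (7). We normalize the permittivity $\epsilon$ to be $1$ outside $\Omega$ and $-1+i\eta$ inside, with $\eta>0$, and we complexify $\mathcal H$.

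**Corollary** ([1, Theorem 3.1]). *Let $\Omega$ be smooth and strictly convex, with $\ker K=\{0\}$. Fix $z\notin\overline\Omega$ and $a\in\mathbb R^3$. Let $v_\eta$ be the solution of $\nabla\cdot\epsilon\nabla v_\eta=a\cdot\nabla\delta_z$ that decays at infinity. Then $\|\nabla v_\eta\|_{L^2(\Omega)}$ stays bounded as $\eta\to0$. In particular, the dissipated energy $\eta\|\nabla v_\eta\|_{L^2(\Omega)}^2$ tends to $0$.*

*Proof.* Write $v_\eta=F+S\psi$, where $F=-a\cdot\nabla\Gamma_z$ is the free dipole field. The jump relations read $\partial_\nu S\psi|_\pm=(\mp\frac12-K^*)\psi$, with $+$ denoting the exterior limit. They turn the transmission condition into

$$
(K^*+\mu)\psi=\partial_\nu F,\qquad \mu=\frac{i\eta}{4-2i\eta}.
$$

The function $S\partial_\nu F$ is smooth on $\Sigma$. By (7) it equals $Kg$ for some $g\in\mathcal H$ independent of $\eta$. Hence $S\psi=(K+\mu)^{-1}Kg$ on $\Sigma$. For real $\lambda$,

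$$
\frac{|\lambda|}{|\lambda+\mu|}\le\frac{|\mu|}{\operatorname{Im}\mu}=\sqrt{1+\eta^2/4}.
$$

By the spectral theorem, $S\psi$ stays bounded in $\mathcal H$ as $\eta\to0$. So its harmonic extension stays bounded in $H^1(\Omega)$. ∎
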